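\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spa}{span}

\title[The Galois correspondence by recurrence]
{The Galois correspondence for compact quantum group actions, by recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tomatsu's theorem that the intermediate subfactors
of a minimal compact quantum group action correspond bijectively to left
coideals. The key step is that an intermediate algebra $L$ is determined by
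the subspace $L^2(L)$. If two intermediate algebras have the same subspace,
the product of their modular conjugations has pure point spectrum, and its
powers return to the identity. The proof uses Tomita's theorem, the
Peter--Weyl theorem and the pigeonhole principle. We also give a short proof
of Tomatsu's theorem on intermediate subfactors of discrete inclusions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a compact quantum group. Write $A=L^\infty(\G)$, with coproduct
$\Delta$ and faithful normal Haar state $h$. A \emph{left coideal} is a
von Neumann subalgebra $B\subset A$ with $\Delta(B)\subset A\vt B$. An
\emph{action} on a von Neumann algebra $M$ is an injective normal unital
$*$-homomorphism $\alpha\colon M\to M\vt A$ with
$(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$. Its fixed point algebra
is $M^\alpha=\{x:\alpha(x)=x\otimes1\}$. For a von Neumann algebra
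$M^\alpha\subset L\subset M$ and a left coideal $B$, put
\begin{align*}
\cL(L)&=\overline{\spa}^{\,\sigma\text{-weak}}
        \{(\mu\otimes\id)\alpha(x): x\in L,\ \mu\in M_*\},\\
\cM(B)&=\{x\in M:\alpha(x)\in M\vt B\}.
\end{align*}
The action is \emph{minimal} if $(M^\alpha)'\cap M=\C$ and $\cL(M)=A$. Every
intermediate von Neumann algebra is then a factor.

We reprove the two main theorems of \cite{To}.

\begin{thm}[Tomatsu]\label{galois}
Let $\alpha$ be a minimal action of $\G$ on a factor $M$. Then $\cL$ and
$\cM$ are mutually inverse isomorphisms between the lattice of intermediate
subfactors of $M^\alpha\subset M$ and the lattice of left coideals of $\G$.
\end{thm}

\begin{thm}[Tomatsu]\label{discrete}
Let $N\subset M$ be an irreducible discrete inclusion of factors with
separable preduals, and let $N\subset L\subset M$ be an intermediate
subfactor.
\begin{enumerate}
\item The inclusion $N\subset L$ is discrete.
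\item Suppose $N$ is infinite, and let $\gamma_M,\gamma_L$ be the canonical
endomorphisms of $N\subset M$ and $N\subset L$. Then the sector
$[\gamma_M|_N]$ contains $[\gamma_L|_N]$.
\item Suppose $N$ is infinite, and let
$[\gamma_L|_N]=\bigoplus_s m_s[\rho_s]$ be the irreducible decomposition. Put
$\cK_\rho=\{v\in L: va=\rho(a)v\text{ for all }a\in N\}$. Then
$m_s=\dim\cK_{\rho_s}$, and $L$ is the $\sigma$-weakly closed span of the
spaces $\cK_{\rho_s}^*N$.
\end{enumerate}
\end{thm}

The terminology of Theorem~\ref{discrete} is recalled in
Section~\ref{s:discrete} and is not needed before then.

\subsection*{Previous work}
Izumi, Longo and Popa \cite{ILP} proved Theorem~\ref{galois} for compact
groups and compact Kac algebras, by constructing a normal conditional
expectation onto each intermediate subfactor. For general $\G$ such an
expectation need not exist. Tomatsu overcame this by first proving
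Theorem~\ref{discrete}. His proof of Theorem~\ref{galois} has four main
ingredients:
\begin{enumerate}
\item[(i)] the structure theory of discrete inclusions in \cite{ILP}, which
rests on operator valued weights, index theory and sectors;
\item[(ii)] averaging over a simple injective subfactor \cite{Lo,ILP}, after
tensoring with a type III factor;
\item[(iii)] a comparison of two basic constructions through the GNS
representations of their dual weights;
\item[(iv)] the theorem that a minimal action with infinite fixed point
algebra is dual \cite{Va}.
\end{enumerate}
Later, Jones and Penneys \cite{JP} obtained a categorical Galois
correspondence for extremal irreducible discrete extensions of a
$\mathrm{II}_1$ factor. Marrakchi \cite{Ma} and Isono \cite{Is} proved general
averaging theorems of the kind needed in (ii), and Isono applied his to a
Galois correspondence for totally disconnected groups. I know of no earlier
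proof of Theorem~\ref{galois} in full generality that avoids either the theory
of discrete inclusions or averaging.

\subsection*{What is new}
Our proof of Theorem~\ref{galois} uses none of (i)--(iv), no other averaging
theorem, and no part of Theorem~\ref{discrete}. Besides basic von Neumann
algebra theory, it needs only Tomita's theorem $JMJ=M'$ and the Peter--Weyl
theorem for $\G$. It does not distinguish types and does not need
separability.

The new ingredient is Theorem~\ref{recurrence}, which recovers an
intermediate algebra from its $L^2$-space by a recurrence argument.
Section~\ref{s:galois} deduces Theorem~\ref{galois} from it. The standard
facts on spectral subspaces used there are proved in the appendix.
Section~\ref{s:discrete} proves Theorem~\ref{discrete} without (ii)--(iv).
That theorem is phrased in the language of (i), so there we quote some facts
about a single inclusion. No result about intermediate subfactors is quoted
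in any proof.

The objects we use are classical. The projection onto $L^2(L)$ is central in
\cite{Bi,ILP,To}. The product of two modular conjugations implements Longo's
canonical endomorphism \cite{Lo}. The homomorphism $\theta$ in
Lemma~\ref{lift} is the usual map from the crossed product onto the basic
construction; compare \cite{Va}.

\section{Recurrence}\label{s:recurrence}

Let $N\subset M$ be von Neumann algebras with a faithful normal conditional
expectation $E\colon M\to N$ and a faithful normal state
$\varphi=\varphi\circ E$. Let $M$ act on the GNS space $H$ of $\varphi$, with
cyclic and separating vector $\Omega$.

For an intermediate von Neumann algebra $L$, let $p_L\in L'$ be the projection
onto $H_L=\overline{L\Omega}$. The vector $\Omega$ is cyclic and separating
for $L$ acting on $H_L$. Let $S_L$ be the closure of
$x\Omega\mapsto x^*\Omega$ $(x\in L)$, and let $J_L$ be its antiunitary part,
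the modular conjugation on $H_L$. Write $J=J_M$ and $e=p_N$.

We recall two standard facts. Since $ex\Omega=E(x)\Omega$ and
$E(x^*)=E(x)^*$, the subspace $H_N$ reduces $S_L$, and the part of $S_L$ in
$H_N$ is $S_N$. Hence
\begin{equation}\label{JN}
J_L|_{H_N}=J_N .
\end{equation}
In particular $JeJ=e$. Also $M\cap\{e\}'=N$, because $xe=ex$ gives
$x\Omega=E(x)\Omega$. Thus $M'\cap\{e\}'=JNJ$, and the basic construction is
\[
M_1:=(M\cup\{e\})''=(JNJ)'.
\]
We put
\[
D=N'\cap M_1=N'\cap(JNJ)'.
\]

In general $J_L$ is not the restriction of $J$; see \cite[Remark~2.8]{To}.
Nevertheless, the two conjugations define the same right action of $N$.

\begin{lem}\label{right}
For $a\in N$, the operator $JaJ$ leaves $H_L$ invariant and restricts there to
$J_LaJ_L$. In particular $p_L\in D$.
\end{lem}

\begin{proof}
Let $x\in L$. By Tomita's theorem and \eqref{JN}, for $L$ and for $M$,
\[
J_LaJ_L\,x\Omega=xJ_La\Omega=xJ_Na\Omega=xJa\Omega=JaJ\,x\Omega .
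\]
So $H_L$ is invariant under the $*$-algebra $JNJ$, as well as under $N$.
\end{proof}

\begin{thm}\label{recurrence}
Suppose that the finite-dimensional $D$-invariant subspaces of $H$ span a
dense subspace. Then every intermediate von Neumann algebra
$N\subset L\subset M$ satisfies
\[
L=M\cap\{p_L\}'.
\]
\end{thm}

\begin{proof}
Let $P=M\cap\{p_L\}'$. Then $L\subset P$ and $P\Omega\subset H_L$, so
$H_P=H_L$. Represent $L\subset P$ on this space. This representation is
faithful because $\Omega$ is separating. Consider the unitary
$\Gamma=J_LJ_P$ on $H_L$. By Tomita's theorem, with commutants taken in
$B(H_L)$,
\[
\Gamma P\Gamma^*=J_LP'J_L\subset J_LL'J_L=L\subset P .
\]
Consequently
\begin{equation}\label{into}
\Gamma^nP\,\Gamma^{-n}\subset L\qquad\text{for all }n\ge1 .
\end{equation}

Let $a\in N$. By Lemma~\ref{right}, conjugation by $J_L$ and conjugation by
$J_P$ both interchange $a|_{H_L}$ and $JaJ|_{H_L}$. So $\Gamma$ commutes with
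both operators, and the unitary $\Gamma\oplus1$ on $H=H_L\oplus H_L^\perp$
belongs to $D$. By hypothesis, its eigenvectors span a dense subspace of $H$.

Given finitely many eigenvalues $\lambda_1,\dots,\lambda_k$ and
$\varepsilon>0$, the pigeonhole principle in the $k$-torus gives $n\ge1$ with
$|\lambda_j^n-1|<\varepsilon$ for all $j$. Hence there is a net of integers
$n_i\ge1$ with $\Gamma^{n_i}\to1$ strongly, and therefore also
$\Gamma^{-n_i}\to1$ strongly. For $x\in P$, \eqref{into} now gives
$x=\lim_i\Gamma^{n_i}x\,\Gamma^{-n_i}\in L$.
\end{proof}

\section{The Galois correspondence}\label{s:galois}

Let $\alpha$ be a minimal action of $\G$ on $M$, and put $N=M^\alpha$. We
assume that $N$ has a faithful normal state $\omega$. This holds in the
separable setting of \cite{To}, and the remark at the end of this section
removes the assumption.

By invariance of $h$, the map $E=(\id\otimes h)\alpha$ is a faithful normal
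conditional expectation onto $N$, and $\varphi=\omega\circ E$ satisfies
$(\varphi\otimes\id)\alpha(x)=\varphi(x)1$. We use the notation of
Section~\ref{s:recurrence}. Let $A$ act on the GNS space $K$ of $h$, with
cyclic vector $\xi$, and let $e_0$ be the projection onto $\C\xi$. Define an
isometry
\[
V\colon H\to H\otimes K,\qquad Vx\Omega=\alpha(x)(\Omega\otimes\xi).
\]
For $x\in M$ and $\zeta\in K$ we have
\begin{equation}\label{V}
Vx=\alpha(x)V,\qquad Ve=(1\otimes e_0)V,\qquad
V^*(\Omega\otimes\zeta)=\langle\zeta,\xi\rangle\Omega .
\end{equation}
The first identity is clear. Both sides of the second send $y\Omega$ to
$E(y)\Omega\otimes\xi$. The third follows from the invariance of $\varphi$,
which gives
$\langle Vy\Omega,\Omega\otimes\zeta\rangle=\varphi(y)\langle\xi,\zeta\rangle$.

We use the Peter--Weyl theorem \cite{Wo} in the following form. For each
class $\pi$ of irreducible representations, fix a representative
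$u=(u_{ij})\in M_d(A)$. It is a unitary matrix with
$\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$, and its entries are linearly
independent. Let $A_\pi$ be their span. Then $A_\pi^*=A_{\bar\pi}$, the space
$K$ is the orthogonal sum of the spaces $A_\pi\xi$, and $\sum_\pi A_\pi$ is a
$\sigma$-weakly dense unital $*$-subalgebra of $A$.

A \emph{$\pi$-multiplet} is a tuple $(x_1,\dots,x_d)$ in $M$ with
$\alpha(x_j)=\sum_ix_i\otimes u_{ij}$. The following facts are standard; see
the appendix for a proof.

\begin{lem}\label{fourier}\leavevmode
\begin{enumerate}
\item[(a)] The vectors $x\Omega$, where $x$ is an entry of a multiplet, span a
dense subspace of $H$.
\item[(b)] For each $\pi$ there is a $\pi$-multiplet with linearly independent
entries.
\item[(c)] A left coideal $B$ is the $\sigma$-weakly closed span of the spaces
$B\cap A_\pi$.
\end{enumerate}
\end{lem}

The next lemma is where the condition $N'\cap M=\C$ enters.

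\begin{lem}\label{lift}
Let $T\in D$.
\begin{enumerate}
\item[(a)] There is $t\in B(K)$ such that an element $x\in M$ commutes with
$T$ if and only if $\alpha(x)$ commutes with $1\otimes t$.
\item[(b)] For every multiplet $(x_j)$, the space $\spa_j\{x_j\Omega\}$ is
invariant under $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $Q\subset M\vt B(K)$ be the von Neumann algebra generated by
$\alpha(M)$ and $1\otimes e_0$. By \eqref{V}, the subspace $VH$ reduces $Q$,
and $\theta(y)=V^*yV$ is a normal $*$-homomorphism on $Q$ with
$\theta(\alpha(x))=x$ and $\theta(1\otimes e_0)=e$. Thus $\theta(Q)=M_1$, and
$\theta$ restricts to an isomorphism $Qz\to M_1$ for a central projection
$z\in Q$. Let $\widetilde T\in Qz$ be the preimage of $T$.

For $x\in M$, the commutator $[\widetilde T,\alpha(x)]$ lies in $Qz$ and is
mapped to $[T,x]$. So one vanishes exactly when the other does. In particular
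$\widetilde T$ commutes with $\alpha(N)=N\otimes1$. Therefore
$\widetilde T\in(N'\cap M)\vt B(K)$, that is, $\widetilde T=1\otimes t$ for
some $t\in B(K)$.

(b) Unitarity of $u$ gives
$x_i\otimes1=\sum_k\alpha(x_k)(1\otimes u_{ik}^*)$. Using
$T=V^*(1\otimes t)V$ and \eqref{V}, we obtain
\[
Tx_j\Omega=\sum_iV^*(x_i\Omega\otimes tu_{ij}\xi)
=\sum_{i,k}x_kV^*(\Omega\otimes u_{ik}^*tu_{ij}\xi)
\in\sum_k\C\,x_k\Omega .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{galois}]
\emph{Step 1: every intermediate subfactor $L$ equals $\cM(B)$ for some left
coideal $B$.}
The space $\cL(L)$ is self-adjoint. Let $B=\cL(L)''$. For $x\in L$, all slices
$(\mu\otimes\id)\alpha(x)$ lie in $B$, so $\alpha(x)\in M\vt B$. Hence
\[
\Delta\big((\mu\otimes\id)\alpha(x)\big)
=(\mu\otimes\id\otimes\id)(\alpha\otimes\id)\alpha(x)\in A\vt B .
\]
So $B$ is a left coideal, and $L\subset\cM(B)$.

Apply Lemma~\ref{lift}(a) to $T=p_L$, which is in $D$ by Lemma~\ref{right}.
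Since $p_L$ commutes with $L$, the operator $1\otimes t$ commutes with
$\alpha(L)$. Taking slices gives $t\in B'$. Then $1\otimes t$ commutes with
$\alpha(\cM(B))$, so $p_L$ commutes with $\cM(B)$.
Theorem~\ref{recurrence} applies, by Lemmas~\ref{fourier}(a)
and~\ref{lift}(b), and yields
\[
L\subset\cM(B)\subset M\cap\{p_L\}'=L .
\]

\emph{Step 2: $\cL(\cM(B))=B$ for every left coideal $B$.}
Clearly $\cM(B)$ is an intermediate von Neumann algebra and
$\cL(\cM(B))\subset B$. By Lemma~\ref{fourier}(c), it remains to show that each
$b=\sum_{i,j}c_{ij}u_{ij}\in B\cap A_\pi$ lies in $\cL(\cM(B))$. Take a
$\pi$-multiplet $(x_j)$ as in Lemma~\ref{fourier}(b), and put
$b_{ik}=\sum_jc_{ij}u_{kj}$ and $y_i=\sum_jc_{ij}x_j$. Then
\[
\Delta(b)=\sum_{i,k}u_{ik}\otimes b_{ik},\qquad
\alpha(y_i)=\sum_kx_k\otimes b_{ik}.
\]
Since the $u_{ik}$ are linearly independent, the first formula gives
$b_{ik}\in B$. The second then gives $y_i\in\cM(B)$. Since the $x_k$ are
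linearly independent, it also gives $b_{ik}\in\cL(\cM(B))$. Hence
$b=\sum_ib_{ii}\in\cL(\cM(B))$.

By Step 1 the map $\cM$ is surjective, and by Step 2 it has $\cL$ as a left
inverse. So the two maps are mutually inverse. In particular, the linear space
$\cL(L)$ is always a left coideal. Both maps preserve inclusions, so they are
lattice isomorphisms.
\end{proof}

\begin{rem}
An arbitrary factor $N$ contains matrix units $(f_{ij})_{i,j\in I}$ with
$\sum_if_{ii}=1$ and each $f_{ii}$ $\sigma$-finite. Let $f$ be one of the
$f_{ii}$. The matrix units identify $M$ with $B(\ell^2I)\vt fMf$, the action
$\alpha$ with $\id\otimes\alpha|_{fMf}$, and each intermediate $L$ with
$B(\ell^2I)\vt fLf$. The action on $fMf$ is minimal, and these identifications
respect $\cL$ and $\cM$. Since $fNf$ has a faithful normal state,
Theorem~\ref{galois} holds with no countability assumption.
\end{rem}

\section{Discrete inclusions}\label{s:discrete}

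In this section all algebras have separable preduals. Let $N\subset M$ be an
irreducible inclusion of factors, meaning $N'\cap M=\C$, with a faithful normal
conditional expectation $E$. We use the notation of
Section~\ref{s:recurrence}. The inclusion is \emph{discrete} \cite{ILP} if the
dual operator valued weight $\widehat E\colon M_1\to M$ is semifinite on
$N'\cap M_1$. By irreducibility, $\widehat E$ is scalar valued on $N'\cap M_1$
and agrees there with $E\circ\widehat E\colon M_1\to N$.

By \cite[Theorem~6.6]{Ha}, a faithful normal semifinite operator valued weight
$P\to N$ is semifinite on $N'\cap P$ if and only if there is a separating
family of normal conditional expectations $P\to N$. So $N\subset M$ is discrete
if and only if there is a separating family of normal conditional expectations
$M_1\to N$.

\begin{proof}[Proof of Theorem~\ref{discrete}(1)]
Put $p=p_L$. By Lemma~\ref{right}, the basic construction of $N\subset L$ with
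respect to $E|_L$ is
\[
L_1=(J_LNJ_L)'=(JNJ|_{H_L})'=pM_1p .
\]
We now pass to the corner, as in \cite[Lemma~2.6(ii)]{ILP}. Let $(F_i)$ be a
separating family of normal conditional expectations $M_1\to N$. Each $F_i(p)$
is central in $N$, hence a scalar. If it is zero, then $F_i$ vanishes on
$pM_1p$. For the remaining $i$, the maps $y\mapsto F_i(p)^{-1}F_i(y)p$ form a
separating family of normal conditional expectations $L_1\to Np$.
\end{proof}

Now let $N$ be infinite. The \emph{sector} $[\rho]$ of a unital endomorphism
$\rho$ of $N$ is its unitary equivalence class. It corresponds to the
$N$-$N$-bimodule ${}_\rho L^2(N)$, whose left action is twisted by $\rho$.
Containment of sectors is containment of bimodules. The sectors $[\gamma_M|_N]$
and $[\gamma_L|_N]$ correspond to ${}_NL^2(M)_N$ and ${}_NL^2(L)_N$. See
\cite[Sections 2 and 3]{ILP} for this dictionary.

\begin{proof}[Proof of Theorem~\ref{discrete}(2)]
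Lemma~\ref{right} says that the inclusion $H_L\subset H$ is an embedding of
$N$-$N$-bimodules ${}_NL^2(L)_N\subset{}_NL^2(M)_N$.
\end{proof}

Part (3) concerns only the inclusion $N\subset L$, now known to be discrete.
Like \cite{To}, we use the description of the relative commutant of an
irreducible discrete inclusion in
\cite[Proposition~2.8 and Theorem~3.3(i)]{ILP}. It says that $[\gamma_L|_N]$ is
a direct sum $\bigoplus_sm_s[\rho_s]$ of irreducible sectors of finite index,
and that
\begin{equation}\label{blocks}
N'\cap L_1=\bigoplus_s\spa(\cK_{\rho_s}^*e\,\cK_{\rho_s})
\cong\bigoplus_sM_{m_s}(\C),\qquad m_s=\dim\cK_{\rho_s}<\infty .
\end{equation}
We also use the standard properties of finite-index endomorphisms. They are
closed under composition, and each is a finite direct sum of irreducible ones.
Each such $\rho$ has a conjugate $\bar\rho$ of finite index, and there are
isometries $r,\bar r\in N$ such that $\bar ra=\rho\bar\rho(a)\bar r$ for
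$a\in N$ and $\bar r^*\rho(r)$ is a nonzero scalar \cite[(2.1)]{ILP}.

\begin{proof}[Proof of Theorem~\ref{discrete}(3)]
In view of \eqref{blocks}, only the spanning statement remains. Let $L_0$ be
the linear span of the spaces $\cK_\rho^*N$, for all $\rho$ of finite index. It
contains $N$. It is an algebra: for $v\in\cK_\rho$, $w\in\cK_\sigma$ and
$a,b\in N$, we have $v^*a\,w^*b=(wv)^*\sigma(a)b$ and $wv\in\cK_{\sigma\rho}$.
It is self-adjoint: for $v\in\cK_\rho$ we have $v^*\bar r\in\cK_{\bar\rho}$,
and $(v^*\bar r)^*r=\bar r^*\rho(r)v$ is a nonzero multiple of $v$.

Decomposing each $\rho$ shows that the irreducible $\rho$ suffice to span
$L_0$. If $\rho$ is irreducible and $0\ne v\in\cK_\rho$, then $v^*|_{H_N}$ is a
nonzero bimodule map ${}_\rho L^2(N)\to L^2(L)$, so $[\rho]$ is one of the
$[\rho_s]$. Thus $L_0$ is spanned by the spaces $\cK_{\rho_s}^*N$.

By \eqref{blocks}, $L_0\Omega$ is dense in $H_L$. Also by \eqref{blocks},
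$N'\cap L_1$ is a direct sum of matrix algebras, so the inclusion $N\subset L$
satisfies the hypothesis of Theorem~\ref{recurrence}. Applying that theorem to
the intermediate algebra $L_0''$ gives $L_0''=L$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{fourier}}

Let $q_\pi$ be the projection of $K$ onto $A_\pi\xi$, and define the normal
finite-rank map $P_\pi\colon A\to A_\pi$ by $P_\pi(a)\xi=q_\pi a\xi$. Let
$\epsilon$ be the functional on $A_\pi$ with $\epsilon(u_{ij})=\delta_{ij}$,
and put $\chi_\pi=\epsilon\circ P_\pi\in A_*$. Checking on matrix coefficients
and using normality, we get
\begin{equation}\label{P}
(\id\otimes\chi_\pi)\Delta=P_\pi=(\chi_\pi\otimes\id)\Delta,\qquad
P_\pi(a)^*=P_{\bar\pi}(a^*).
\end{equation}

(a) For $x\in M$ put $x^\pi=(\id\otimes\chi_\pi)\alpha(x)$, and write
$(\id\otimes P_\pi)\alpha(x)=\sum_{i,j}y_{ji}\otimes u_{ij}$. Then
$x^\pi=\sum_jy_{jj}$. The action identity and \eqref{P} give
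\[
\alpha(x^\pi)=(\id\otimes P_\pi)\alpha(x)=\sum_{i,j}y_{ji}\otimes u_{ij}.
\]
Apply $\alpha\otimes\id$ and $\id\otimes\Delta$ to this element and compare the
coefficients of $u_{ij}$ in the last leg. This gives
$\alpha(y_{ji})=\sum_ky_{jk}\otimes u_{ki}$, so each row
$(y_{j1},\dots,y_{jd})$ is a $\pi$-multiplet. Moreover
$Vx^\pi\Omega=(1\otimes q_\pi)Vx\Omega$. Since $V$ is an isometry and
$\sum_\pi q_\pi=1$, we get $x\Omega=\sum_\pi x^\pi\Omega$.

(b) If all $\pi$-multiplets were zero, the proof of (a) would give
$(\id\otimes P_\pi)\alpha=0$. Then $P_\pi$ would vanish on $\cL(M)=A$, which is
false. So there is a nonzero $\pi$-multiplet $(x_j)$. If $\sum_jc_jx_j=0$, then
applying $\alpha$ gives $\sum_{i,j}c_jx_i\otimes u_{ij}=0$. Hence $c_jx_i=0$
for all $i,j$, and all $c_j$ vanish.

(c) By \eqref{P}, $P_\pi(B)\subset B$. So the span $B_0$ of the spaces
$B\cap A_\pi$ equals $B\cap\sum_\pi A_\pi$, which is a unital $*$-algebra. Let
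$b=b^*\in B$. For finite sets $F$ of classes closed under $\pi\mapsto\bar\pi$,
the elements $b_F=\sum_{\pi\in F}P_\pi(b)\in B_0$ are self-adjoint, and
$b_F\xi\to b\xi$. The vector $\eta=(b-\ii)\xi$ is separating for $A$, and
\[
\big((b_F-\ii)^{-1}-(b-\ii)^{-1}\big)\eta=(b_F-\ii)^{-1}(b-b_F)\xi\to0 .
\]
The resolvents are contractions in $A$, so $(b_F-\ii)^{-1}\to(b-\ii)^{-1}$
strongly. Hence $(b-\ii)^{-1}\in B_0''$, and so $b\in B_0''$. \qed

\end{document}
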